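# Scale-invariant Truncated Lévy Processes with Stationary, Mixing Increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scale-invariant truncated Lévy (STL) model of Podobnik, Ivanov, Lee and Stanley assigns a probability density to each time scale, but gives no joint law. We construct exactly self-similar processes with stationary, mixing increments that have these densities. For exponential truncation, the construction covers every Lévy index $\alpha$ and every Hurst exponent $0<H<1$. For $\alpha\ge1$ and $1/3\le H\le 3/4$ it covers every monotone truncation, including a sharp cutoff. For $\alpha\ge1$ we also find the exact range of exponents when the spread and the exponential cutoff scale independently. Finally, we show that an abrupt crossover from superdiffusion to normal diffusion is impossible, and we realize a smooth one exactly.

---

Lévy stable laws describe fluctuations that look alike on all time scales, but their variance is infinite. Truncating the tails makes the moments finite [1,2], at the price of a drift toward the Gaussian as independent steps are added. Podobnik, Ivanov, Lee and Stanley [3] restored scale invariance by letting the cutoff grow with the time scale $t$. Their probability density function (PDF) $\mathcal P_t(z)$ has characteristic function

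$$\phi_t(k)=\exp\Big[-\int_{-\infty}^{\infty}(1-\cos kz)\,f_t(z)\,dz\Big],\tag{1}$$

with Lévy density

$$f_t(z)=A_t\,e^{-\lambda_t|z|^\beta}|z|^{-1-\alpha},\qquad A_t=A_1t^{\epsilon},\qquad \lambda_t=\lambda_1t^{-\epsilon\beta/\alpha}.\tag{2}$$

Here $0<\alpha<2$ and $\beta,\epsilon>0$. It follows that $\mathcal P_t(z)=t^{-H}\mathcal P_1(z/t^H)$ with $H=\epsilon/\alpha$.

Equations (1) and (2) do not define a process. The PDFs of a time series are measured by sliding a window along one record. One therefore needs a process $X$, with $X(0)=0$, whose increments are stationary and ergodic and for which $X(t)$ has PDF $\mathcal P_t$. Which laws can occur in self-similar processes with stationary increments is an old question [4], and each of the closest constructions lacks something. (i) Sato's processes [5] are exactly self-similar and can have any self-decomposable marginal, but their increments are stationary only in the stable case. (ii) Fractional tempered stable motion [6] is self-similar only at the level of the covariance. (iii) Fractional Brownian motion with a random variance gives the PDFs (2) when $f_1$ is completely monotone in $z^2$ [7]. This requires $\beta\le2$, and the increments are not ergodic. (iv) Poisson sums of pulses can be exactly self-similar [8–10], but there the pulses are chosen first and the marginal is an output. We know of no earlier ergodic construction with the marginals (2).

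Here we solve the inverse problem for sums of pulses, by finding two pulse shapes for which it reduces to a ratio of Gamma functions. Define

$$a(H)=\frac1{6H(1-H)}+\frac1{12(1+H)}+\frac{11}{12(2+H)}-\frac13 .\tag{3}$$

**Result 1.** *Let $0<H<1$, and let $f_1(z)=K(|z|)/|z|$ be a Lévy density. Suppose that either*

*(a) $K$ is convex on $(0,\infty)$, or*

*(b) $z^{a(H)}K(z)$ is nonincreasing and tends to zero at infinity.*

*Then there is an $H$-self-similar process with stationary, mixing increments for which $X(1)$ has the characteristic function (1).*

For the STL density, $K=A_1z^{-\alpha}e^{-\lambda_1z^\beta}$. With $u=\beta\lambda_1z^\beta$,

$$z^2K''/K=u^2+(2\alpha+1-\beta)u+\alpha(\alpha+1).$$

The STL model is therefore realized whenever

$$\beta\le\big(\sqrt\alpha+\sqrt{\alpha+1}\,\big)^2\qquad\text{or}\qquad\alpha\ge a(H).\tag{4}$$

The first condition always includes $\beta=1$, and it includes $\beta=2$ for $\alpha\ge1/8$. Under the second, the exponential in Eq. (2) may be replaced by any function of $|z|/t^H$ that decreases to zero, including a step. The function $a$ is convex, with $a(1/3)\approx0.87$ and $a(3/4)\approx0.94$, so $a(H)<1$ for $1/3\le H\le3/4$.

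The range $H<1$ cannot be extended. The triangle inequality in $L^2$ gives $2^H\le2$. At $H=1$ the covariance forces $X(t)=tX(1)$, whose increments are not ergodic.

To construct the process, fix a shape $g$, two exponents $\eta,\kappa$, and a measure $\rho$ on $(0,\infty)$. A pulse with position $s$, width $\tau$ and amplitude $r$ contributes

$$h(t)=\pm\,r\tau^{\eta}\Big[g\Big(\frac{t-s}{\tau}\Big)-g\Big(\frac{-s}{\tau}\Big)\Big].\tag{5}$$

For each sign, the pulses form a Poisson process of intensity $ds\;\tau^{\kappa-2}d\tau\;\rho(dr)$. Let $\mu$ be the total intensity and $X(t)$ the symmetric sum of all contributions. The sum converges in probability when $\int\min(1,h(t)^2)\,d\mu<\infty$, and then

$$\big\langle e^{i\sum_jk_jX(t_j)}\big\rangle=\exp\Big[-\int\Big(1-\cos\sum_jk_jh(t_j)\Big)d\mu\Big].\tag{6}$$

The Lévy measure of $X(t)$ is thus the image of $\mu$ under $h(t)$. The convergence condition holds automatically once this image is identified with a Lévy density $f_t$.

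The increments are stationary because $\mu$ is invariant under shifts of $s$. For $\kappa=0$ and $\eta=H$ the process is $H$-self-similar, because $ds\,d\tau/\tau^2$ is invariant under a common dilation of $s$ and $\tau$.

Mixing follows from a standard argument [11]. Let $U,V$ be finite linear combinations of increments of $X$, and let $u,v$ be the same combinations for one pulse. Denoting a time shift by the subscript $T$, Eq. (6) gives

$$\frac{\langle e^{i(U+V_T)}\rangle}{\langle e^{iU}\rangle\langle e^{iV}\rangle}=\exp\int(e^{iu}-1)(e^{iv_T}-1)\,d\mu .$$

Both factors lie in $L^2(\mu)$. Approximating them by functions of bounded support in $s$ shows that the integral vanishes as $T\to\infty$. Such exponentials span a dense set of square-integrable observables, so the increments are mixing.

It remains to choose $\rho$. Write

$$\zeta=\kappa+\eta p,\qquad q=p-\zeta .$$

Substitute $x=-s/\tau$ and $y=(t-s)/\tau$. The $p$th moment of the Lévy measure of $X(t)$ over $z>0$ becomes $t^\zeta R(p)M(p)$, where

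$$R(p)=\int r^p\rho(dr),\qquad M(p)=\iint_{x<y}\frac{|g(y)-g(x)|^p}{(y-x)^{1+\zeta}}\,dx\,dy.\tag{7}$$

A measure on $(0,\infty)$ is determined by its moments on an open interval of $p$. So it suffices to show that the target moments, divided by $t^\zeta M(p)$, are the moments of a *positive* measure for large $p$.

Our first shape is the parabola $g(x)=(1-x^2)_+$, where $u_+=\max(u,0)$. Assume $\zeta,q>0$. For pairs inside $(-1,1)$, put $x+y=2c$ and $y-x=2v$. These pairs contribute

$$2\int_0^1\!\!\int_{|c|<1-v}(4|c|v)^p(2v)^{-1-\zeta}\,dc\,dv=2^{p+q+1}\frac{\Gamma(p+1)\Gamma(q)}{\Gamma(p+q+2)} .$$

Pairs with one point outside contribute $(2/\zeta)\int_{-1}^1(1-x)^p(1+x)^q\,dx$, which is $2q/\zeta$ times as much. Hence

$$M_P(p)=2^{p+q+1}\,\frac{p+q}{\zeta}\,\frac{\Gamma(p+1)\Gamma(q)}{\Gamma(p+q+2)} .\tag{8}$$

Our second shape is the Lorentzian $g(x)=1/(1+x^2)$. Put $x=\tan\theta$, $y=\tan\theta'$, $u=\cos(\theta+\theta')$ and $v=\cos(\theta'-\theta)$. This maps $\{x<y\}$ two-to-one onto the half $u+v>0$ of the square $(-1,1)^2$. With $D=\sqrt{(1-u^2)(1-v^2)}$,

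$$|g(y)-g(x)|=D,\qquad y-x=\frac{2\sqrt{1-v^2}}{u+v},\qquad dx\,dy=\frac{2\,du\,dv}{(u+v)^2D}.$$

Using the symmetry $(u,v)\to(-u,-v)$, we obtain $M=2^{-\zeta}I\big(\tfrac p2,\tfrac{q-1}2\big)$, where

$$I(b,c)=\int_{-1}^1\!\int_{-1}^1(1-u^2)^{b-\frac12}(1-v^2)^{c-\frac12}|u+v|^{\zeta-1}\,du\,dv .$$

For $b,c>-\frac12$ and $\zeta>1$, this integral is known [12]:

$$I(b,c)=\frac{\sqrt\pi\;\Gamma(b+\frac12)\,\Gamma(c+\frac12)\,\Gamma(\frac\zeta2)\,\Gamma(b+c+\zeta)}{\Gamma(b+\frac{\zeta+1}2)\,\Gamma(c+\frac{\zeta+1}2)\,\Gamma(b+c+\frac{\zeta+1}2)} .$$

The duplication formula for $\Gamma(p)$ then gives, for $\zeta>1$ and $q>0$,

$$M_L(p)=\pi\,2^{1-p-\zeta}\;\frac{\Gamma(\frac q2)\,\Gamma(\frac\zeta2)\,\Gamma(p+\frac{\zeta-1}2)}{\Gamma(\frac p2)^2\,\Gamma(\frac{p+\zeta+1}2)} .\tag{9}$$

To test positivity we use a known criterion for Gamma ratios [13], whose proof we recall. Let

$$R(p)=Ce^{\gamma p}\prod_j\Gamma(b_jp+c_j)^{n_j},$$

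with $C>0$, $b_j>0$, $n_j=\pm1$, and all arguments positive for $p>p_0$. Linear factors are allowed, since $y=\Gamma(y+1)/\Gamma(y)$. The integral formula for the trigamma function gives

$$(\ln R)''(p)=\int_0^\infty xe^{-px}w(x)\,dx,\qquad w(x)=\sum_jn_j\frac{e^{-c_jx/b_j}}{1-e^{-x/b_j}} .\tag{10}$$

Suppose $w\ge0$, and fix $p_1>p_0$. Integrating twice, with $d=p-p_1$,

$$\ln\frac{R(p)}{R(p_1)}=\gamma' d+\int_0^\infty(e^{-dx}-1+dx)\,\frac{e^{-p_1x}w(x)}{x}\,\mathrm{d}x .$$

By the Lévy–Khintchine formula [14], this equals $\ln\langle e^{-d\xi}\rangle$ for a real random variable $\xi$. The law of $r=e^{-\xi}$, weighted by $R(p_1)r^{-p_1}$, is then a positive measure $\rho$ with moments $R(p)$ for $p>p_0$.

The condition $w\ge0$ can often be checked by counting. Let $N(p)$ be the number of poles minus the number of zeros of $R$ in $[p,\infty)$. Expanding the geometric series in Eq. (10) gives $w(x)=x\int N(p)e^{px}dp$. So $N\ge0$ is sufficient.

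We now prove Result 1, taking $\kappa=0$, $\zeta=Hp$ and $q=(1-H)p$. For part (a), use the parabola and start with $K(z)=(1-z)_+$. The target moments are $1/[p(p+1)]$, so Eq. (8) requires

$$R(p)=Ce^{\gamma p}\,\frac{\Gamma(p+q+2)}{\Gamma(p+2)\,\Gamma(q+1)} .$$

There are no zeros with $p>-1$. For $p\le-1$,

$$N(p)=\lfloor|p|-1+|q|\rfloor-\lfloor|p|-1\rfloor-\lfloor|q|\rfloor\ge0 .$$

Hence $\rho$ exists. A general convex $K$ decreases to zero, because $\int^\infty K\,dz/z<\infty$, and so

$$K(z)=\int(1-z/c)_+\,c\,K''(dc).$$

The map $\rho\mapsto K$ is linear and commutes with dilations. The same mixture of dilated copies of $\rho$ therefore realizes $K$.

For part (b), write $a=a(H)$. Every admissible $K$ is, almost everywhere, a positive mixture of dilations of $z^{-a}\mathbf 1_{\{z<1\}}$, so it suffices to treat this function. Its moments are $1/(p-a)$. We use the Lorentzian, so that $R(p)=1/[(p-a)M_L(p)]$ for $p>\max(a,1/H)$. By Eqs. (9) and (10), $w(x)=e^{ax}-W(x)$, where

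$$W=\frac1{1-e^{-2x/H}}+\frac1{1-e^{-2x/(1-H)}}-\frac2{1-e^{-2x}}+\frac{e^{x_2}}{1-e^{-2x_2}}-\frac{e^{-x_1}}{1-e^{-2x_1}}$$

and $x_j=x/(j+H)$. Introduce the Langevin function $L(y)=\coth y-1/y$, and

$$S(y)=\frac1y-\frac1{\sinh y}=L(y)-L(y/2).$$

The terms in $1/x$ cancel, leaving

$$W=e^{x_2}+\tfrac12\Big[L\Big(\frac xH\Big)-L(x)\Big]+\tfrac12\Big[L\Big(\frac x{1-H}\Big)-L(x)\Big]+\tfrac12\big[S(x_1)-S(x_2)\big].$$

The derivative $L'$ decreases from $1/3$ to $0$ on $(0,\infty)$ [15]. Thus $L'\le\frac13$, and $S'(y)=L'(y)-\frac12L'(y/2)\le\frac12L'(y)\le\frac16$. It follows that $W\le e^{x_2}+Bx$, where

$$B=\frac16\Big(\frac1H+\frac1{1-H}-2\Big)+\frac1{12}\Big(\frac1{1+H}-\frac1{2+H}\Big)=a-\frac1{2+H}.$$

Since $B>0$, we have $W\le e^{x_2}(1+Bx)\le e^{ax}$. Hence $w\ge0$, and Result 1 is proved.

For the STL marginals, the process has the covariance of fractional Brownian motion, and all its absolute moments scale as $t^{pH}$. By Kolmogorov's criterion it has a version whose paths are locally Hölder continuous of every order below $H$. By ergodicity, the histogram of increments along a single path converges to $\mathcal P_t$.

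Reference [3] suggests extending the model to data in which the moments and the PDF scale differently. For $\beta=1$ we therefore let the spread and the cutoff have independent exponents,

$$A_t=A_1t^\epsilon,\qquad\lambda_t=\lambda_1t^{-\eta},\qquad \epsilon>0 .\tag{11}$$

For $p>\alpha$,

$$\int_0^\infty z^pf_t(z)\,dz=A_1\lambda_1^{\alpha-p}\,\Gamma(p-\alpha)\,t^{\zeta},\qquad\zeta=\epsilon+\eta(p-\alpha).\tag{12}$$

Scaling of this kind is called dilative stability [16]. The STL model is the line $\eta=\epsilon/\alpha$, and the ordinary truncated Lévy process is the point $(\epsilon,\eta)=(1,0)$.

**Result 2.** *Let $1\le\alpha<2$ and $\beta=1$. A process with stationary increments and the PDFs given by Eq. (11) for all $t>0$ exists if and only if*

$$\epsilon\le\alpha\qquad\text{and}\qquad0\le\eta\le1 .$$

*Its increments can be chosen mixing, except at $(\epsilon,\eta)=(\alpha,1)$, where $X(t)=tX(1)$. The sufficiency also holds for $\alpha<1$.*

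To show necessity, note that $\langle e^{\theta|X(t)|}\rangle$ is finite for $\theta<\lambda_t$ and infinite for $\theta>\lambda_t$ [14]. Write $\ell_t=1/\lambda_t$. Hölder's inequality and stationarity give $\ell_2\le2\ell_1$ and $\ell_1\le\ell_t+\ell_{t+1}$. The first inequality gives $\eta\le1$. The second, as $t\to\infty$, gives $\eta\ge0$.

Next take $\alpha<p<2$. We have $|z|^p=c_p\int_0^\infty(1-\cos kz)k^{-1-p}dk$ and $1-\phi_t\le-\ln\phi_t$. Therefore

$$\langle|X(t)|^p\rangle\le\int|z|^pf_t\,dz\propto t^\zeta .$$

If $\epsilon>\alpha$, then $\zeta>p$ for $p$ close to $\alpha$. Since $p>1$, Minkowski's inequality gives $\|X(1)\|_p\le n\|X(1/n)\|_p\to0$, a contradiction.

For sufficiency, the point $(\alpha,1)$ is the case $H=1$ discussed above. Elsewhere we use parabolic pulses with $\kappa=\epsilon-\eta\alpha$. Both $\zeta$ and $q=\alpha-\epsilon+(1-\eta)(p-\alpha)$ are positive for $p>\alpha$. Equations (8) and (12) require

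$$R(p)=Ce^{\gamma p}\;\frac{\zeta q}{(p-\alpha)(p+q)}\;\cdot\;\frac{\Gamma(p-\alpha+1)\,\Gamma(p+q+2)}{\Gamma(p+1)\,\Gamma(q+1)} .$$

Factors that do not depend on $p$ are positive constants. We check $N\ge0$ for each fraction separately.

In the first fraction, no zero exceeds the pole at $\alpha$. If both $\zeta$ and $q$ have zeros, then $p+q=\zeta+2q\le0$ at the smaller one. The second pole is therefore at least as large as that zero, and $N\ge0$.

In the second fraction, for $p\le\alpha$,

$$N(p)=\lfloor\alpha-p\rfloor+\lfloor-p-q-1\rfloor_+-\lfloor-p\rfloor_+-\lfloor-q\rfloor_+ .$$

Both $-p$ and $-q$ are at most $\alpha-p$. If only one of them reaches $1$, the first term compensates for it. If both do, then $\lfloor\alpha-p\rfloor\ge1$, and the positive terms sum to at least $\lfloor-p-q\rfloor\ge\lfloor-p\rfloor+\lfloor-q\rfloor$. This proves Result 2.

We turn to the crossover. To describe the S&P 500 index, Ref. [3] follows Eq. (2), with $\epsilon=1$ and $H>1/2$, up to a time $t_\times$, and then holds $\lambda_t$ fixed. In units of $\sigma_1^2$, the variance is

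$$V(t)=t^{2H}\quad(t\le t_\times),\qquad V(t)=t_\times^{2H-1}\,t\quad(t\ge t_\times).\tag{13}$$

**Result 3.** *No process with stationary increments has the variance (13) for all $t>0$ when $H>1/2$. On the other hand, for $1<\alpha<2$, $0<\beta\le\alpha$ and $\lambda_*,\lambda_\infty>0$, there is a process with stationary, mixing increments whose PDFs have exactly*

$$A_t=A_1t,\qquad\lambda_t=\lambda_\infty+\lambda_*t^{-\beta/\alpha}\qquad\text{for all }t>0.\tag{14}$$

For the first statement, two increments of length $\delta$ at lag $t$ have covariance $\frac12[V(t+\delta)+V(t-\delta)-2V(t)]$. At $t=t_\times$ this is asymptotic to $-(H-\frac12)t_\times^{2H-1}\delta$ as $\delta\to0$. Each increment has variance $\delta^{2H}=o(\delta)$, so the Cauchy–Schwarz inequality fails.

For the second statement, we use jumps of height $r$ that are completed at a finite speed $v$, as in models of network traffic [17]:

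$$h(t)=\pm\big[\min(r,\,v(t-s)_+)-\min(r,\,v(-s)_+)\big].$$

Each sign has intensity $ds\,\Pi(dr,dv)$. The proofs of stationarity and mixing are unchanged.

The quantity $|h(t)|$ is $v$ times the overlap of $[0,t]$ with $[s,s+r/v]$. Subtracting $z$ amounts to shortening both intervals by $z/v$, and the overlap of two intervals integrates over $s$ to the product of their lengths. Hence

$$\int(|h(t)|-z)_+\,ds=(r-z)_+\,(t-z/v)_+ .$$

A measure on $(0,\infty)$ is determined by its integrals against the functions $(u-z)_+$, $z>0$. So it suffices to find $\Pi\ge0$ such that

$$\int_z^\infty(u-z)f_t(u)\,du=\int(r-z)_+(t-z/v)_+\,\Pi(dr,dv).\tag{15}$$

Put $H=1/\alpha$, $y=z/t$ and $u=cz^H$. The left side becomes $tA_1\int_0^\infty F_c(z)G_c(y)\,c^{-1-\alpha}dc$, where

$$F_c(z)=(cz^{H-1}-1)_+\,e^{-\lambda_\infty c^\beta z^{\beta H}},\qquad G_c(y)=e^{-\lambda_*c^\beta y^{\beta H}} .$$

Since $H<1$ and $\beta H\le1$, each factor is nonnegative, nonincreasing and convex, and such functions are closed under multiplication. Both $F_c$ and $G_c$ vanish at infinity, so

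$$F_c(z)=\int(r-z)_+F_c''(dr),\qquad tG_c(z/t)=\int(t-z/v)_+\,vG_c''(v)\,dv .$$

Equation (15) therefore holds with the positive measure

$$\Pi(dr,dv)=A_1\int_0^\infty F_c''(dr)\;vG_c''(v)\,dv\;c^{-1-\alpha}dc ,$$

which proves Result 3. The variance of this process is proportional to $t\lambda_t^{(\alpha-2)/\beta}$. It passes from the STL law $t^{2/\alpha}$ to the diffusive law $t$ near $t_\times=(\lambda_*/\lambda_\infty)^{\alpha/\beta}$.

Finally, we apply these results to the values fitted in Ref. [3]: $\alpha=1.43$, $\beta=1$, $H=0.7$ and $t_\times\approx30$ min. We make three observations. (i) Since $a(0.7)\approx0.85$, the scale-invariant model is realized for every monotone truncation. At this $\alpha$ the same holds for all $0.16\le H\le0.86$, and every other $H\in(0,1)$ is realized for $\beta\le7.5$. (ii) The abrupt crossover fails even if only whole minutes are considered [18]. (iii) Equation (14) covers the fitted $\alpha$ and $\beta$ and reproduces both limiting regimes. We have not refitted the data.

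We have shown that the STL densities belong to exactly self-similar processes with stationary, mixing increments, as do all symmetric Lévy densities that satisfy either condition of Result 1. Two cases are left unsettled. Result 1 does not decide the STL model when both inequalities in Eq. (4) fail, and Result 2 does not give the full range of exponents for $\alpha<1$.

---

[1] R. N. Mantegna and H. E. Stanley, Phys. Rev. Lett. **73**, 2946 (1994).

[2] I. Koponen, Phys. Rev. E **52**, 1197 (1995).

[3] B. Podobnik, P. Ch. Ivanov, Y. Lee, and H. E. Stanley, *Scale-invariant Truncated Lévy Process*, arXiv:cond-mat/9906381.

[4] G. L. O'Brien and W. Vervaat, Z. Wahrsch. Verw. Gebiete **64**, 129 (1983).

[5] K. Sato, Probab. Theory Relat. Fields **89**, 285 (1991).

[6] C. Houdré and R. Kawai, Stoch. Proc. Appl. **116**, 1161 (2006).

[7] These are the laws of type G. See J. Rosiński, in *Stable Processes and Related Topics* (Birkhäuser, 1991).

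[8] G. L. O'Brien and W. Vervaat, Ann. Probab. **13**, 28 (1985).

[9] R. Cioczek-Georges, B. B. Mandelbrot, G. Samorodnitsky, and M. S. Taqqu, Bernoulli **1**, 201 (1995).

[10] Z. Chi, Probab. Theory Relat. Fields **121**, 269 (2001); D. Mumford and B. Gidas, Quart. Appl. Math. **59**, 85 (2001). The form (5) comes from Refs. [8–10]. For the action of amplitude mixing on Lévy measures, see O. E. Barndorff-Nielsen, J. Rosiński, and S. Thorbjørnsen, ALEA **4**, 131 (2008).

[11] G. Maruyama, Theory Probab. Appl. **15**, 1 (1970); J. Rosiński and T. Żak, Stoch. Proc. Appl. **61**, 277 (1996).

[12] T. Kobayashi and A. Leontiev, *Double Gegenbauer expansion of $|s-t|^\alpha$*, arXiv:1902.08064. We use the case $\ell=m=0$ of their integral formula, with $2\nu=\zeta-1$. They credit an equivalent formula to Kobayashi and Mano.

[13] D. Karp and E. Prilepkina, Comput. Methods Funct. Theory **16**, 135 (2016), and references therein.

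[14] K. Sato, *Lévy Processes and Infinitely Divisible Distributions* (Cambridge University Press, 1999), Theorems 8.1 and 25.17.

[15] We have $L'(y)=y^{-2}-\sinh^{-2}y$. The condition $L''<0$ is Lazarević's inequality $\cosh y<(\sinh y/y)^3$.

[16] E. Iglói, *Dilative Stability*, Ph.D. thesis, University of Debrecen (2008); M. Barczy, P. Kern, and G. Pap, arXiv:1408.3919.

[17] I. Kaj and M. S. Taqqu, in *In and Out of Equilibrium 2* (Birkhäuser, 2008).

[18] Take $H=0.7$ and $t_\times=30$ in Eq. (13). The correlations $c_n=\frac12[V(n+1)+V(n-1)-2V(n)]$ are positive and decreasing for $1\le n\le29$, and they vanish for $n\ge31$. Also $2c_{30}=-29(30^{0.4}-29^{0.4})\le-11.6\cdot30^{-0.6}<-1$. The power spectrum at frequency $\pi$ would therefore be $1+2\sum_n(-1)^nc_n<1+2c_{30}<0$, which is impossible.
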